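\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Classification by cohomological invariants]{Classification by cohomological invariants:\\ abelian actions, curvature, and homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classification problem is \emph{classifiable by cohomological invariants}, in the sense of Bergfalk, Lupini, and Panagiotopoulos, if it is Borel reducible to the coset relation of a Polishable subgroup of an abelian Polish group. We determine this class. It consists exactly of the Borel equivalence relations which are Borel reducible to some action of an abelian Polish group. The complete invariant is the class of a point in a suitably completed zeroth homology group of the orbit space.

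We then introduce a dynamical condition, \emph{curvature}, which rules out classification by cohomological invariants. We prove that it is the only obstruction for Borel orbit equivalence relations of non-archimedean TSI groups. This is a counterpart of Hjorth's turbulence dichotomy, and it answers a question of the same three authors. It applies to the homotopy classification of maps from any locally compact Polish space to any polyhedron: such a problem has complete cohomological invariants if and only if it is Borel and no curved action reduces to it. Curvature already occurs for maps from an open subset of the $3$-sphere to the projective plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many classification theorems have the same shape: two objects are equivalent if and only if they determine the same element of some homology or cohomology group. Hopf's theorem on maps to spheres is one example. The classification of line bundles by their Chern classes is another, as is that of continuous-trace $C^*$-algebras by their Dixmier--Douady classes. This paper asks which classification problems have a solution of this shape.

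Bergfalk, Lupini, and Panagiotopoulos gave the question a precise meaning. They showed in \cite{BLP1,BLP2} that $\mathrm{Ext}$, $\lim^1$, and \v{C}ech cohomology take values in \emph{groups with an abelian Polish cover}. These are the quotients $H/K$ in which $H$ is an abelian Polish group and $K$ is a Polishable subgroup; equivalently, they are the (co)homology groups of complexes of abelian Polish groups. Following \cite[\S 1.4]{BLP2}, an analytic equivalence relation $E$ on a Polish space $X$ is \emph{classifiable by cohomological invariants} if there are such a pair $K\leq H$ and a Borel map $F\colon X\to H$ with
\[
x\mathrel{E}y\iff F(x)+K=F(y)+K .
\]
They proposed this class as a benchmark in the Borel reducibility hierarchy, alongside classification by countable structures.

Later work has computed the complexity of many particular groups $H/K$; see for instance \cite{CL,Meadows}. Much less has been said about the extent of the class. Call $E$ \emph{classifiable by an abelian action} if it is Borel reducible to the orbit equivalence relation of a continuous action of an abelian Polish group on a Polish space. Define classifiability by TSI actions in the same way, a Polish group being \emph{TSI} if it has a compatible two-sided invariant metric. Since $K$ acts on $H$ by translation, we have
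\[
\text{cohomological invariants}\ \Longrightarrow\ \text{abelian actions}\ \Longrightarrow\ \text{TSI actions}.
\]
Allison and Panagiotopoulos \cite{AP} found a dynamical obstruction to the last of these three properties, and \cite[\S 9]{BLP2} asks for a sharper obstruction to the first.

We show that the first implication reverses for Borel equivalence relations. We then give a sharper obstruction, and prove that it is exact on a class of actions which covers every homotopy classification problem with a locally compact Polish source and a polyhedral target.

\subsection{Abelian actions}
Our first theorem identifies the class.

\begin{theorem}\label{T:abelian}
An analytic equivalence relation is classifiable by cohomological invariants if and only if it is Borel and classifiable by an abelian action.
\end{theorem}

The forward implication is immediate, and the content lies in the converse. A coset relation is very homogeneous: the action is free and any two orbits are translates of each other. In a general abelian action, the stabilizers and the way in which an orbit accumulates on itself may vary in continuum many ways, and the orbit equivalence relation need not be Borel \cite{Solecki95}. Theorem \ref{T:abelian} places every Borel part of such an action inside a single group. In particular, a Borel equivalence relation which reduces to an abelian action also reduces to a \emph{free} abelian action.

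The invariant is a natural one. We complete the groups of $0$-chains and $0$-boundaries of the orbit space, and send a point to its class in the quotient. The work lies in choosing the completion so that distinct orbits remain distinct.

\subsection{Curvature}
Let $G$ be a TSI Polish group, and write $|g|$ for the distance from $g$ to $1$ in a compatible two-sided invariant metric. If $x$ and $y$ lie in one orbit of a Polish $G$-space, put
\[
d(x,y)=\inf\{|g| : gx=y\}.
\]
This \emph{orbit metric} is $G$-invariant.

\begin{definition}\label{D:curved}
A point $x$ of a Polish $G$-space $X$ is \emph{$\varepsilon$-curved} if for every $\delta>0$ there are $a\in G$ and sequences $(g_i)$ and $(h_i)$ in $G$ such that $g_ix\to x$ and $h_ix\to x$ in $X$, and for all $i$,
\[
|h_ia^{-1}|<\delta\qquad\text{and}\qquad d(ag_ix,\,g_iax)>\varepsilon .
\]
A nonempty Polish $G$-space is \emph{curved} if, for some $\varepsilon>0$, its $\varepsilon$-curved points form a comeager set.
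\end{definition}

Thus $a$ is, up to an error of $\delta$, the label of arbitrarily small loops at $x$, and it fails by a definite amount to commute with other arbitrarily small loops. Whether a space is curved does not depend on the choice of metric on $G$.

\begin{theorem}\label{T:obstruction}
The orbit equivalence relation of a curved action is not classifiable by an abelian action. Hence it is not classifiable by cohomological invariants.
\end{theorem}

Curved actions are TSI actions, so no obstruction to TSI classification can detect them. Our second main theorem is a converse. Recall that a Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood basis at the identity.

\begin{theorem}\label{T:dichotomy}
Let $G$ be a non-archimedean TSI Polish group, and let $X$ be a Polish $G$-space whose orbit equivalence relation $E$ is Borel. Then exactly one of the following holds:
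\begin{enumerate}
\item $E$ is classifiable by cohomological invariants;
\item there is a continuous equivariant injection of a curved Polish $G$-space into $X$.
\end{enumerate}
\end{theorem}

For these actions, curvature therefore plays the role that turbulence plays for classification by countable structures \cite{Hjorth,Hjorth02}.

\subsection{Homotopy classification}
As in \cite{BLP2}, a \emph{polyhedron} is the realization of a countable, locally finite simplicial complex. We write $\mathrm{Map}(X,P)$ for the Polish space of maps from a locally compact Polish space $X$ to a polyhedron $P$. When $P$ is an Eilenberg--MacLane space of a countable abelian group, the homotopy relation on this space is classified by \v{C}ech cohomology \cite{BLP2}. Theorem \ref{T:dichotomy} gives a criterion for arbitrary $P$.

\begin{theorem}\label{T:homotopy}
Let $X$ be a locally compact Polish space and let $P$ be a polyhedron. Homotopy on $\mathrm{Map}(X,P)$ is classifiable by cohomological invariants if and only if it is Borel and no orbit equivalence relation of a curved action is Borel reducible to it.
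\end{theorem}

The second condition cannot be dropped from Theorem \ref{T:dichotomy}, and it appears in a very classical setting. Borsuk and Eilenberg asked for the homotopy classification of maps from a solenoid complement to $S^2$; see \cite[\S 8]{BLP2}. For the complement $U$ of any proper subcontinuum of $S^3$, Hopf's theorem classifies such maps by $\mathrm{H}^2(U;\mathbb{Z})$. In Theorem \ref{T:example} we find a continuum for which the maps $U\to\mathbb{R}P^2$ are not classifiable by cohomological invariants of any kind. This is so even for the maps which lift to $S^2$, where homotopy is Borel and the homotopy class is a cohomology class up to sign.

\subsection{Concluding preliminaries}
The closest precedent for our constructions is Allison's theorem that treeable countable Borel equivalence relations are classifiable by abelian actions \cite{Allison}. Frisch and Shinko have announced its extension to all countable Borel equivalence relations. From \cite{Allison} we take two ideas: to use a Graev-type norm on a free abelian group with a deliberately stretched metric, and to pass from a cocycle to an action on closed sets. The seminorms of Section \ref{SS:seminorms} are a slowed-down version of Solecki's approximations to a Polishable subgroup \cite{Solecki99,FS}. Section \ref{S:obstruction} combines Hjorth's orbit continuity lemma with a Glimm--Effros construction of a kind familiar for TSI groups; see \cite{Grebik}. The use of the Gandy--Harrington topology in Section \ref{SS:effective} follows \cite{HKL,Hjorth02}.

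The groups $H/K$ that we construct are in general not \v{C}ech cohomology groups with countable coefficients, and they cannot be. Those groups have non-archimedean covers, so the only countable Borel equivalence relations they classify are the hyperfinite ones \cite{DG}; compare Corollary \ref{C:countable}.

A \emph{seminorm} on a group is a nonnegative, symmetric, subadditive function which vanishes at the identity. All completions are Hausdorff completions. Abelian groups and their actions are written additively. By \cite[Theorem 5.2.1]{BK}, a Borel action of a Polish group on a standard Borel space is continuous for some compatible Polish topology. We refer to \cite{Kechris,Gao} for descriptive set theory.

\section{A definable homology group for orbit spaces}\label{S:construction}

This section contains the construction behind both main theorems. Let $G$ be a Polish group with a continuous seminorm $|\cdot|$, acting in a Borel way on a standard Borel space $X$. Fix a countable dense subgroup $\Delta\leq G$. Write it as an increasing union of finite symmetric sets $\Delta_1\subseteq\Delta_2\subseteq\cdots$ which contain the identity. This notation remains in force for every acting group below.

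A \emph{scale} on $X$ is a sequence $\mathcal{P}_1,\mathcal{P}_2,\dots$ of partitions of $X$ into countably many Borel sets, called \emph{cells}, with each partition refining the previous one. Let $\mathbb{Z}[X]$ be the free abelian group with basis $\{\delta_x:x\in X\}$.

\begin{definition}
Given a scale, we consider three kinds of objects, each with a \emph{boundary} in $\mathbb{Z}[X]$ and a \emph{cost}.
\begin{itemize}
\item An \emph{arrow} is a pair $(z,g)\in X\times G$. It has \emph{source} $z$, \emph{target} $gz$, and \emph{label} $g$. Its boundary is $\delta_{gz}-\delta_z$ and its cost is $|g|$.
\item A \emph{jump of level $j$} is a pair $(z,z')$ of points in one cell of $\mathcal{P}_j$. Its boundary is $\delta_{z'}-\delta_z$ and its cost is $1/j$.
\item A \emph{rectangle of level $j$} is a triple $(z,z',g)$ with $g\in\Delta_j$ such that $(z,z')$ and $(gz',gz)$ are jumps of level $j$. Its boundary is $\delta_{gz}-\delta_z+\delta_{z'}-\delta_{gz'}$ and its cost is $1/j$. Its \emph{sides} are the arrows $(z,g)$ and $(gz',g^{-1})$.
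\end{itemize}
The level is part of the data of a jump or a rectangle. Families of these objects may have repetitions, and boundaries and costs are added over a family.
\end{definition}

A rectangle has the same boundary as its two sides, and also the same boundary as its two jumps. We will read rectangles of low level in the first way and those of high level in the second. The costs are chosen so that a family of cost less than $1$ contains fewer than $j$ rectangles of level at most $j$.

Let $B[X]\leq\mathbb{Z}[X]$ be generated by the boundaries of arrows. For $\xi\in B[X]$, let $p(\xi)$ be the infimum of the costs of the finite families of arrows and rectangles with boundary $\xi$, truncated at $1$. For $\xi\in\mathbb{Z}[X]$ and $J\geq 1$, let $q_J(\xi)$ be the infimum of the costs of the finite families of arrows and jumps of level at least $J$ with boundary $\xi$, again truncated at $1$. These are seminorms. Let $L$ be the completion of $B[X]$ with respect to $p$, and let $H$ be the completion of $\mathbb{Z}[X]$ with respect to the family $(q_J)_{J\geq1}$.

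\begin{lemma}\label{L:construction}
The groups $L$ and $H$ are abelian Polish groups. The map $x\mapsto\delta_x\in H$ is Borel, and so is the map $x\mapsto\delta_{gx}-\delta_x\in L$ for each $g\in\Delta$. The inclusion of $B[X]$ in $\mathbb{Z}[X]$ induces a continuous homomorphism $\partial\colon L\to H$.
\end{lemma}

\begin{proof}
Choose a point in each cell, and let $x_j$ be the point chosen in the $\mathcal{P}_j$-cell of $x$. Then $q_J(\delta_x-\delta_{x_j})\leq 1/j$ for $j\geq J$. So $x\mapsto \delta_x$ is a pointwise limit of Borel maps with countable range. It is therefore Borel, and $H$ is separable.

For $g\in\Delta_j$, partition $X$ according to the $\mathcal{P}_j$-cells of $x$ and of $gx$. On each of these countably many Borel sets, $\delta_{gx}-\delta_x$ varies by at most $1/j$ with respect to $p$. So the second map is also Borel with separable range. Since $p(\delta_{gx}-\delta_{g'x})\leq|g'g^{-1}|$ and $\Delta$ is dense, $L$ is separable.

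Finally, a family of cost less than $1/J$ contains only rectangles of level above $J$. Replacing them by their jumps shows that $q_J(\xi)\leq 2p(\xi)$ whenever $p(\xi)<1/J$.
\end{proof}

The subgroup $K=\partial L$ of $H$ is Polishable, being a continuous homomorphic image of a Polish group. So $H/K$ is a group with an abelian Polish cover. We think of it as the zeroth homology group of the orbit space. The map $x\mapsto\delta_x+K$ is constant on orbits.

\section{Abelian actions are cohomological}\label{S:abelian}

In this section we prove Theorem \ref{T:abelian}. Let $N$ be an abelian Polish group and let $|\cdot|$ be the norm given by a compatible invariant metric, which is necessarily complete. Let $X$ be a Polish $N$-space. We first measure by an ordinal how close two points come to being in the same orbit. For each countable ordinal we then find a scale for which homologous points are at least that close.

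\subsection{A transfinite sequence of seminorms}\label{SS:seminorms}
For $O$ in a countable basis of $X$, consider the function
\[
x\mapsto\min\bigl(1,\inf\{|n| : n\in\Delta,\ x+n\in O\}\bigr).
\]
Let $f_1,f_2,\dots$ enumerate these functions and their translates by $\Delta$. They are Borel and separate points. The infimum is unchanged if $n$ ranges over $N$, so $|f_i(x+n)-f_i(x)|\leq|n|$. Hence
\[
\rho(x,y)=\sup_i|f_i(x)-f_i(y)|
\]
is a Borel metric on $X$ with $\rho(x,x+n)\leq|n|$. It is invariant under $\Delta$, and therefore under $N$.

For $x\in X$ and $\alpha<\omega_1$ define $\nu^\alpha_x\colon N\to[0,\infty)$ by
\[
\nu^0_x(n)=\rho(x,x+n),\qquad
\nu^{\alpha+1}_x(n)=\inf_{h\in\Delta}\bigl(|h|+2\nu^\alpha_x(n-h)\bigr),\qquad
\nu^\lambda_x=\sup_{\alpha<\lambda}\nu^\alpha_x\quad(\lambda\text{ a limit}).
\]
By induction, each $\nu^\alpha_x$ is a seminorm bounded by $|\cdot|$, and $\nu^\alpha_x\leq\nu^{\alpha+1}_x\leq2\nu^\alpha_x$. For fixed $\alpha$ and $n$, the function $x\mapsto\nu^\alpha_x(n)$ is Borel. It is constant on orbits because $N$ is abelian.

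For $x,y\in X$ let $T(x,y)$ be the tree of finite sequences $(n_0,\dots,n_r)$ in $\Delta$ such that $\rho(x+n_i,y)<2^{-i}$ for $i\leq r$ and $|n_{i+1}-n_i|<2^{-i}$ for $i<r$. It depends on $(x,y)$ in a Borel way. An infinite branch converges to some $n$ with $x+n=y$. So $T(x,y)$ is well-founded when $x$ and $y$ lie in different orbits.

\begin{lemma}\label{L:rank}
Let $\alpha_0<\omega_1$. Suppose that $(m_J)$ is a $\nu^{\alpha_0}_x$-Cauchy sequence in $N$ with $\rho(x+m_J,y)\to0$. If $T(x,y)$ is well-founded, then it has a node of rank at least $\alpha_0$.
\end{lemma}

\begin{proof}
For $\alpha\leq\alpha_0$ put $D^\alpha(n)=\lim_J\nu^\alpha_x(n-m_J)$. Then $\rho(x+n,y)=D^0(n)\leq D^\alpha(n)$ and $D^\alpha(m_J)\to0$. In particular there is $n_0\in\Delta$ with $D^{\alpha_0}(n_0)<1$, and $(n_0)$ is a node. So it suffices to prove by induction on $\alpha\leq\alpha_0$ that a node $(n_0,\dots,n_r)$ with $D^\alpha(n_r)<2^{-r}$ has rank at least $\alpha$.

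Let $\beta<\alpha$. For large $J$ we have $\nu^{\beta+1}_x(n_r-m_J)+2D^\beta(m_J)<2^{-r}$. So some $h\in\Delta$ satisfies
\[
|h|+2D^\beta(n_r-h)\leq|h|+2\nu^\beta_x(n_r-h-m_J)+2D^\beta(m_J)<2^{-r}.
\]
Then $(n_0,\dots,n_r,n_r-h)$ is a node, and it has rank at least $\beta$ by induction.
\end{proof}

The following is the main step in the proof of Theorem \ref{T:abelian}.

\begin{proposition}\label{P:main}
For every $\alpha_0<\omega_1$ there is a scale on $X$ with the following property. Whenever $\delta_y-\delta_x\in K$, there is a $\nu^{\alpha_0}_x$-Cauchy sequence $(m_J)$ in $N$ with $\rho(x+m_J,y)\to0$.
\end{proposition}

\subsection{The choice of scale}
Enumerate the ordinals $\alpha\leq\alpha_0$ as $\beta_1=0,\beta_2,\beta_3,\dots$, allowing repetitions. Let $\Delta_J^*$ be the finite set of sums of at most $3J$ elements of $\Delta_J$.

We first choose successively finer partitions $\mathcal{C}_1,\mathcal{C}_2,\dots$ of $X$ into countably many \emph{invariant} Borel sets. Each $C\in\mathcal{C}_J$ will carry a finite set of ordinals $I(C)\subseteq\alpha_0+1$, and the following will hold.
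\begin{enumerate}
\item[(C1)] $I(C)$ contains $\beta_1,\dots,\beta_J$, and $I(C)\subseteq I(C')$ whenever $C'\in\mathcal{C}_{J+1}$ and $C'\subseteq C$.
\item[(C2)] If $\alpha\in I(C)$, $g\in\Delta^*_{J+1}$, and $z,z'\in C$, then $|\nu^\alpha_z(g)-\nu^\alpha_{z'}(g)|\leq2^{-J}$.
\item[(C3)] If $\lambda\in\{\beta_1,\dots,\beta_J\}$ is a limit, then there is $\beta<\lambda$ in $I(C)$ with $\nu^\lambda_z(g)\leq\nu^\beta_z(g)+2^{-J}$ for all $z\in C$ and $g\in\Delta^*_J$.
\end{enumerate}
To arrange this, define finite sets $I_J(z)$ recursively, starting from $I_0(z)=\varnothing$. The set $I_J(z)$ consists of $I_{J-1}(z)$, of $\beta_1,\dots,\beta_J$, and, for each limit $\lambda$ among the latter, of the least $\beta<\lambda$ which satisfies the inequalities of (C3) at $z$. Put two points in the same cell of $\mathcal{C}_J$ if they lie in the same cell of each earlier partition, have the same set $I_J(z)$, and have the same integers $\lfloor2^J\nu^\alpha_z(g)\rfloor$ for $\alpha\in I_J(z)$ and $g\in\Delta^*_{J+1}$. These data are Borel and invariant, and they take countably many values.

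We regard the index $J$ as part of the data of a cell. Choose a point $z_C$ in each cell $C$, and abbreviate $\nu^\alpha_{z_C}$ to $\nu^\alpha_C$.

Next we choose the scale. The partition $\mathcal{P}_j$ will refine $\mathcal{C}_j$. Each $P\in\mathcal{P}_j$ will carry an integer $r(P)\geq j$ such that, for all $z,z'\in P$ and $g\in\Delta_j^*$,
\begin{enumerate}
\item[(P1)] $\nu^0_z(g)\leq\max_{i\leq r(P)}|f_i(z+g)-f_i(z)|+1/j$;
\item[(P2)] $|f_i(z+g)-f_i(z'+g)|\leq1/j$ for all $i\leq r(P)$.
\end{enumerate}
For this, let $r_j(z)\geq j$ be the least integer which satisfies (P1) at $z$. Refine $\mathcal{C}_j$ and the earlier partitions of the scale according to $r_j(z)$ and the integers $\lfloor jf_i(z+g)\rfloor$, for $i\leq r_j(z)$ and $g\in\Delta^*_j$.

Note that every arrow, and every jump or rectangle of level at least $J$, lies within a single cell of $\mathcal{C}_J$.

\subsection{Summing the labels of a boundary}
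We now check that this scale works. The idea is to add up, in each invariant cell, the labels of an infinite chain with boundary $\delta_y-\delta_x$. The sums over cells which avoid $x$ will be small for every one of our seminorms. This forces the sums over the cells which contain $x$ to be Cauchy.

\begin{proof}[Proof of Proposition \ref{P:main}]
Suppose that $\delta_y-\delta_x\in K$. Then there are $\xi_n\in B[X]$ with $p(\xi_{n+1}-\xi_n)<2^{-n}$ which converge to $\delta_y-\delta_x$ in every $q_J$. Writing out $\xi_0$ and the successive differences, we obtain a countable family $\mathcal{S}$ of arrows and rectangles with finite total cost. The $\xi_n$ are the boundaries of finite subfamilies which increase to $\mathcal{S}$.

For $C\in\mathcal{C}_J$, let $m(C)\in N$ be the sum of the labels of the following arrows:
\begin{itemize}
\item the arrows of $\mathcal{S}$ which lie in $C$;
\item the sides, lying in $C$, of the rectangles of $\mathcal{S}$ of level less than $J$.
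\end{itemize}
The first sum converges absolutely and the second is finite. Let $C_J\in\mathcal{C}_J$ be the cell containing $x$, and put
\[
m_J=m(C_J),\qquad\Phi_\alpha(J)=\sum_{C\in\mathcal{C}_J\setminus\{C_J\}}\nu^\alpha_C(m(C)).
\]

We will approximate $m$ by functions with few and simple values. Given $\varepsilon\in(0,1/2)$, choose a finite subfamily of $\mathcal{S}$ whose complement costs less than $\varepsilon$. In this subfamily, replace each arrow $(z,n)$ by $(z,g)$ and $(z+g,n-g)$, with $g\in\Delta$ close to $n$, and replace each rectangle by its sides. This changes neither the boundary nor the function $m$. It splits $\mathcal{S}$ into a finite family $\mathcal{L}$ of arrows with labels in $\Delta$ and a family $\mathcal{S}'$ of cost less than $\varepsilon$.

Let $\mathcal{L}_J$ consist of $\mathcal{L}$ and the sides of the rectangles of $\mathcal{S}'$ of level less than $J$. There is $J_\varepsilon$ such that for all $J\geq J_\varepsilon$, the family $\mathcal{L}_J$ has at most $3J$ members and their labels lie in $\Delta_J$. For such $J$ and $C\in\mathcal{C}_J$, let $b(C)$ be the sum of the labels of the members of $\mathcal{L}_J$ which lie in $C$. Thus $b(C)\in\Delta_J^*$, and $b(C)\neq0$ for at most $3J$ cells of $\mathcal{C}_J$. For an invariant set $S$, let $e(S)$ be the total cost of the arrows of $\mathcal{S}'$ which lie in $S$. Then $e$ is additive, $e(X)<\varepsilon$, and
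\begin{equation}\label{E:b}
|m(C)-b(C)|\leq e(C),\qquad b(C)=\sum_{C'\in\mathcal{C}_{J+1},\ C'\subseteq C}b(C').
\end{equation}
The equality holds because the two sides of a rectangle of level $J$ lie in one cell of $\mathcal{C}_J$ and have opposite labels. Note that $b$ and $e$ depend on $\varepsilon$, while $m$ does not.

\begin{claim}\label{Cl:zero}
As $J\to\infty$, we have $\Phi_0(J)\to0$, and $f_i(x+m_J)\to f_i(y)$ for each $i$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $\varepsilon$ and $J\geq J_\varepsilon$. Reading the rectangles of $\mathcal{S}'$ of level at least $J$ as pairs of jumps, we see that the boundary of $\mathcal{L}_J$ is at $q_J$-distance less than $2\varepsilon$ from $\delta_y-\delta_x$. Hence there is a finite family $\mathcal{R}$ of arrows and jumps of level at least $J$, of cost less than $2\varepsilon$, such that $\mathcal{L}_J\cup\mathcal{R}$ has boundary exactly $\delta_y-\delta_x$.

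As a directed multigraph, $\mathcal{L}_J\cup\mathcal{R}$ splits into a path from $x$ to $y$ and finitely many closed paths; vertices may repeat. Each of these paths lies in one cell of $\mathcal{C}_J$.

Consider one such path, from $z$ to $z'$. Let $g$ be the sum of the labels of its steps from $\mathcal{L}_J$, and let $\kappa$ be the cost of its steps from $\mathcal{R}$. Suppose that $i\leq r(P)$ for the cell $P$ of every jump on the path. Then
\begin{equation}\label{E:track}
|f_i(z+g)-f_i(z')|\leq\kappa .
\end{equation}
Indeed, at each vertex $u$ of the path consider $f_i(u+h)$, where $h\in\Delta_J^*$ is the sum of the labels of the $\mathcal{L}_J$-steps still to come. This number starts at $f_i(z+g)$ and ends at $f_i(z')$. A step from $\mathcal{L}_J$ does not change it. An arrow of $\mathcal{R}$ changes it by at most its cost, and by (P2) so does a jump.

Now suppose that the path is closed. If it has no jumps, then \eqref{E:track} holds for all $i$, and $\nu^0_z(g)\leq\kappa$. Otherwise, start the path at the initial point $z$ of a jump whose cell $P$ has the least value of $r(P)$. If this jump has level $j$, then \eqref{E:track} and (P1) give $\nu^0_z(g)\leq\kappa+1/j\leq2\kappa$. In either case, (C2) shows that
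\[
\nu^0_w(g)\leq2\kappa+2^{-J}
\]
for every $w$ in the $\mathcal{C}_J$-cell of the path. At most $3J$ of the paths have $g\neq0$. Summing over the closed paths outside $C_J$ and using \eqref{E:b}, we get $\Phi_0(J)\leq5\varepsilon+3J2^{-J}$.

For $i\leq J$, inequality \eqref{E:track} applies to the path from $x$ to $y$. Adding the contributions of the closed paths inside $C_J$, and using \eqref{E:b} again, we get $|f_i(x+m_J)-f_i(y)|\leq5\varepsilon+3J2^{-J}$. As $\varepsilon$ was arbitrary, the claim follows.
\end{proof}

Put $\theta_J=\sum_{i\geq J}3(i+1)2^{-i}$, and observe that $\sum_JJ\theta_J<\infty$.

\begin{claim}\label{Cl:all}
For every $\alpha\leq\alpha_0$ we have $\Phi_\alpha(J)\to0$. Moreover, for every $\varepsilon$ and $J\geq J_\varepsilon$,
\begin{equation}\label{E:local}
\nu^\alpha_C(b(C))\leq e(C)+\theta_J\qquad\text{whenever }C\in\mathcal{C}_J\setminus\{C_J\}\text{ and }\alpha\in I(C).
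\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
We first show that, for a given $\alpha$, the first assertion implies the second. For $i\geq J$ let $\sigma_i$ be the sum of $\nu^\alpha_{C'}(b(C'))$ over the cells $C'\in\mathcal{C}_i$ contained in $C$. By \eqref{E:b}, subadditivity, (C1), and (C2),
\[
\sigma_i\leq\sigma_{i+1}+3(i+1)2^{-i}.
\]
Also $\sigma_i\leq\Phi_\alpha(i)+e(C)$, since $x\notin C$. Letting $i\to\infty$ gives $\sigma_J\leq e(C)+\theta_J$, which is \eqref{E:local}.

We now prove the first assertion by induction on $\alpha$. The case $\alpha=0$ is in Claim \ref{Cl:zero}. The successor case follows from $\Phi_{\alpha+1}\leq2\Phi_\alpha$. Let $\lambda$ be a limit, fix $\varepsilon$, and take $J\geq J_\varepsilon$ with $\lambda\in\{\beta_1,\dots,\beta_J\}$. For each $C\in\mathcal{C}_J\setminus\{C_J\}$ with $b(C)\neq0$, apply \eqref{E:local} to the ordinal $\beta<\lambda$ given by (C3). This yields $\nu^\lambda_C(b(C))\leq e(C)+\theta_J+2^{-J}$. Therefore
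\[
\Phi_\lambda(J)\leq2\varepsilon+3J(\theta_J+2^{-J}),
\]
and it follows that $\Phi_\lambda(J)\to0$.
\end{proof}

To finish, fix $\varepsilon$, and let $J\geq J_\varepsilon$ be so large that $\alpha_0\in\{\beta_1,\dots,\beta_J\}$. The difference $b(C_J)-b(C_{J+1})$ is the sum of $b(C')$ over the cells $C'\in\mathcal{C}_{J+1}$ contained in $C_J\setminus C_{J+1}$. By (C2) for $C_J$ and \eqref{E:local} for these cells,
\[
\nu^{\alpha_0}_x\bigl(b(C_J)-b(C_{J+1})\bigr)\leq e(C_J\setminus C_{J+1})+3(J+1)(\theta_{J+1}+2^{-J}).
\]
The right-hand side is summable in $J$, so $(b(C_J))$ is $\nu^{\alpha_0}_x$-Cauchy. Since $|m_J-b(C_J)|<\varepsilon$ and $\varepsilon$ was arbitrary, $(m_J)$ is $\nu^{\alpha_0}_x$-Cauchy as well. In particular, the sequence $(x+m_J)$ is $\rho$-Cauchy. The convergence $f_i(x+m_J)\to f_i(y)$ of Claim \ref{Cl:zero} is therefore uniform in $i$, which says that $\rho(x+m_J,y)\to0$.
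\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abelian}]
A Polishable subgroup is Borel and acts continuously by translation. This gives the forward implication.

Conversely, let $\varphi$ be a Borel reduction of a Borel equivalence relation $E$ to the orbit equivalence relation of a Polish $N$-space $X$, with $N$ abelian. The trees $T(\varphi(u),\varphi(v))$, for $(u,v)\notin E$, form an analytic set of well-founded trees. By the boundedness theorem \cite[Theorem 31.2]{Kechris}, all of their nodes have rank below some $\alpha_0<\omega_1$. Form $H/K$ from the scale which Proposition \ref{P:main} provides for $\alpha_0$.

If $u\mathrel{E}v$, then $\delta_{\varphi(v)}-\delta_{\varphi(u)}$ is the boundary of an arrow, so it lies in $K$. If $(u,v)\notin E$, then it does not lie in $K$, by Proposition \ref{P:main} and Lemma \ref{L:rank}. So $u\mapsto\delta_{\varphi(u)}$ is the required Borel reduction.
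\end{proof}

\section{Curvature is an obstruction}\label{S:obstruction}

A reduction to an abelian action sends the two ends of a commutator of small loops to nearby points of an orbit. In a curved space these ends are far apart. Combining infinitely many such commutators produces inequivalent points with equivalent images.

We need Hjorth's orbit continuity lemma \cite[Lemma 3.17]{Hjorth}, in the following form. Here $G$ is TSI, $N$ is abelian, and $d_Y$ is the orbit metric of a Polish $N$-space $Y$.

\begin{lemma}\label{L:continuity}
Let $X$ be a Polish $G$-space and let $f\colon X\to Y$ be a Borel map which sends orbits into orbits. There is a comeager $X_0\subseteq X$ with the following property. For every $x\in X_0$ and $\eta>0$, there are a neighborhood $U$ of $x$ and $\delta>0$ such that $d_Y(f(y),f(y'))<\eta$ whenever $y,y'\in U\cap X_0$ and $d(y,y')<\delta$.
\end{lemma}

\begin{proof}
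By the version of Hjorth's lemma stated in \cite[Lemma 3.2]{AP}, we can find $X_0$, $U$, and $\delta$ so that for each $y\in U\cap X_0$, we have $d_Y(f(y),f(gy))<\eta/2$ for comeager many $g$ with $|g|<2\delta$. Suppose that $y'=vy\in U\cap X_0$ with $|v|<\delta$. For a generic $g$ with $|g|<\delta$, the point $f(gvy)$ is within $\eta/2$ of both $f(y)$ and $f(y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:obstruction}]
Let the generic point of $X$ be $\varepsilon$-curved, and suppose that $f\colon X\to Y$ is a Borel reduction to an action of an abelian Polish group $N$. By the Jankov--von Neumann theorem, for each $g\in\Delta$ there is a Baire measurable $c_g\colon X\to N$ with $f(gx)=f(x)+c_g(x)$.

Shrink the set $X_0$ of Lemma \ref{L:continuity} to a $\Delta$-invariant dense $G_\delta$ set of $\varepsilon$-curved points on which the following countably many Baire measurable functions are continuous:
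\[
f,\qquad c_g,\qquad x\mapsto d(x,gx),\qquad x\mapsto d_Y(f(x),f(gx))\qquad\quad(g\in\Delta).
\]
From now on we work in the Polish space $X_0$.

\begin{claim}
For every nonempty open $U\subseteq X_0$ and every $\eta>0$, there are $y\in U$ and $b\in\Delta$ such that $by\in U$, $d(y,by)>\varepsilon/2$, and $d_Y(f(y),f(by))<\eta$.
\end{claim}

\begin{proof}[Proof of Claim]
Pick $x\in U$. Shrink $U$ around $x$ and choose $\delta<\varepsilon/8$ so that points of $U$ at $d$-distance less than $2\delta$ have images at $d_Y$-distance less than $\eta/3$. Take $a$, $(g_i)$, and $(h_i)$ as in Definition \ref{D:curved}. The quantity $d(agx,gax)$ is $2$-Lipschitz in each of $a$ and $g$, so after a small perturbation we may assume that $g_i,h_i\in\Delta$. Replace $a$ by some $h_i$ with $h_ix\in U$. We then have
\[
a\in\Delta,\qquad ax\in U,\qquad|h_ia^{-1}|<2\delta,\qquad d(ag_ix,g_iax)>\varepsilon-2\delta .
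\]
Choose $g$ among the $g_i$ so that $gx,agx\in U$ and $|c_a(gx)-c_a(x)|<\eta/3$. Then choose $h$ among the $h_i$ so that $hx,ghx\in U$ and $|c_g(hx)-c_g(x)|<\eta/3$.

The points $agx$ and $ghx$ are at $d$-distance greater than $\varepsilon-4\delta>\varepsilon/2$. Since $N$ is abelian, the point
\[
f(agx)=f(x)+c_g(x)+c_a(gx)
\]
is within $\eta/3$ of $f(ax)+c_g(x)$. Likewise, $f(ghx)=f(hx)+c_g(hx)$ is within $\eta/3$ of $f(hx)+c_g(x)$. Finally, $d_Y(f(ax),f(hx))<\eta/3$. So $y=agx$ and $b=gh(ag)^{-1}$ are as required.
\end{proof}

Fix a complete compatible metric on $X_0$, and let $U_0=X_0$. Using the claim and the continuity of the functions above, recursively choose $b_n\in\Delta$ and nonempty open sets $U_{n+1}$ such that:
\begin{itemize}
\item the closures of $U_{n+1}$ and $b_nU_{n+1}$ are contained in $U_n$;
\item $d(y,b_ny)>\varepsilon/2$ and $d_Y(f(y),f(b_ny))<2^{-n}$ for all $y\in U_{n+1}$;
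\item $b_0^{s_0}\cdots b_n^{s_n}U_{n+1}$ has diameter less than $2^{-n}$ for all $s_0,\dots,s_n\in\{0,1\}$.
\end{itemize}
For $s\in2^{\mathbb{N}}$ let $\psi(s)$ be the unique point of $\bigcap_nb_0^{s_0}\cdots b_n^{s_n}U_{n+1}$. The map $\psi$ is continuous. Let $s^{(n)}$ be obtained from $s$ by changing its first $n$ entries to $0$. Then
\[
\psi(s^{(n+1)})\in U_{n+1},\qquad\psi(s^{(n)})=b_n^{s_n}\psi(s^{(n+1)}),\qquad\psi(s^{(n)})\to\psi(0).
\]
Hence $f(\psi(s^{(n)}))=f(\psi(s^{(n+1)}))+u_n$ for some $u_n\in N$ with $|u_n|<2^{-n}$. In the limit, $f(\psi(s))=f(\psi(0))+\sum_nu_n$. As $f$ is a reduction, the range of $\psi$ lies in a single orbit.

That orbit is covered by countably many open $d$-balls of radius $\varepsilon/4$, each of which is analytic. The preimage of one of them under $\psi$ is nonmeager and has the Baire property. It therefore contains two sequences $s$ and $s'$ which differ in exactly one entry. But then $d(\psi(s),\psi(s'))>\varepsilon/2$, by the invariance of $d$ and the choice of the $b_n$. This is a contradiction.
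\end{proof}

\section{Curvature is the only obstruction}\label{S:dichotomy}

In this section $G$ is non-archimedean and TSI, and $X$ is a Polish $G$-space whose orbit equivalence relation $E$ is Borel. We isolate a condition which we call flatness. We show that flat actions are classifiable by abelian actions, and then that every action which is not flat contains a curved one.

The group $G$ has a neighborhood basis $G=V_0\supseteq V_1\supseteq\cdots$ at the identity consisting of open normal subgroups. For the notion of curvature we use the norm $|g|=\inf\{2^{-k}:g\in V_k\}$. Since $E$ is Borel, the stabilizer $G_z$ depends on $z$ in a Borel way \cite[Theorem 7.1.2]{BK}. Hence the sets $\{z:gz\in V_kz\}$ are Borel.

\subsection{Flat actions}
Let $k\leq l$ and $a\in G$. Call a set $B\subseteq X$
\begin{itemize}
\item \emph{$(a,l)$-wandering} if $aV_lB\cap B=\varnothing$;
\item \emph{$(a,k)$-central} if $agy\in V_kgay$ whenever $y\in B$, $g\in G$, and $gy\in B$.
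\end{itemize}
Because $V_k$ and $V_l$ are normal, both properties depend only on the coset $aV_l$, and both pass from $B$ to $V_lB$. If $B$ has one of them for $a$, then $gB$ has it for $gag^{-1}$.

\begin{definition}\label{D:flat}
The action is \emph{flat} if there is a countable family $\mathcal{B}$ of Borel sets, closed under translation by $\Delta$, with the following property. For all $x\in X$ and all $k$ there is $l\geq k$ such that
\begin{equation}\label{E:flat}
\text{for each $a\in G$, some $V_l$-invariant $B\in\mathcal{B}$ with $x\in B$ is $(a,l)$-wandering or $(a,k)$-central.}
\end{equation}
\end{definition}

Fix such a family $\mathcal{B}$ and integers $k\leq l$. The set $X_{k,l}$ of points satisfying \eqref{E:flat} is Borel and invariant. Let $\mathcal{B}_l$ be the family of $V_l$-invariant members of $\mathcal{B}$, which is closed under translation by $G$. Put
\[
\Gamma(z)=\{a\in G:\text{$z$ and $az$ belong to the same members of $\mathcal{B}_l$}\}.
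\]
This is a subgroup containing $V_lG_z$, and $\Gamma(gz)=g\Gamma(z)g^{-1}$. Let $D$ be the direct sum of countably infinitely many copies of $\mathbb{Q}\oplus\mathbb{Q}/\mathbb{Z}$.

\begin{lemma}\label{L:character}
There are homomorphisms $\chi_z\colon\Gamma(z)\to D$, for $z\in X_{k,l}$, such that:
\begin{enumerate}
\item $\chi_z(a)=0$ if and only if $az\in V_kz$;
\item $\chi_{gz}(gag^{-1})=\chi_z(a)$ for all $g\in G$;
\item for each $a$, the partial function $z\mapsto\chi_z(a)$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in\Gamma(z)$, then no member of $\mathcal{B}_l$ containing $z$ is $(a,l)$-wandering. So $z$ lies in an $(a,k)$-central set $B\in\mathcal{B}_l$. For $b\in\Gamma(z)$ we have $bz\in B$, and so $abz\in V_kbaz$. Thus $\Gamma(z)\cap V_kG_z$ contains the commutator subgroup of $\Gamma(z)$. Let $A(z)$ be the quotient of $\Gamma(z)$ by $\Gamma(z)\cap V_kG_z$, a countable abelian group.

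We give $A(z)$ generators which are compatible with conjugation. Enumerate the pairs $(B_n,a_n)\in\mathcal{B}_l\times\Delta$ in which $B_n$ is $(a_n,k)$-central. If there is $g\in G$ with $gz\in B_n$ and $a_n\in\Gamma(gz)$, let $e_n(z)\in A(z)$ be the class of $g^{-1}a_ng$. Otherwise let $e_n(z)=0$.

This does not depend on $g$. Indeed, if $g'$ is another choice, then centrality applied to the point $gz$ and the element $g'g^{-1}$ gives $a_ng'z\in V_kg'g^{-1}a_ngz$. That is, $g'^{-1}a_ng'z\in V_kg^{-1}a_ngz$. By the first paragraph, every element of $A(z)$ is some $e_n(z)$. Conjugation by $g$ induces an isomorphism $A(z)\to A(gz)$ which takes $e_n(z)$ to $e_n(gz)$. The set of linear relations among the $e_n(z)$ is therefore an invariant function of $z$. It is also Borel, since $g$ may be sought in $\Delta$.

An embedding of a finitely generated abelian group $A$ in $D$ extends to an embedding of any finitely generated $A'\supseteq A$. To see this, write $D=D_0\oplus D_1$ with $D_1\cong D$ and the image of $A$ inside $D_0$. Extend the map to $A'\to D_0$ by divisibility, and add an embedding of $A'/A$ in $D_1$.

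Now fix an enumeration of $D$. Recursively let $d_n(z)$ be the first element of $D$ for which $e_i(z)\mapsto d_i(z)$, $i\leq n$, defines an injective homomorphism on the subgroup generated by these $e_i(z)$. The functions $d_n$ are Borel and invariant. Let $\chi_z$ be the resulting composite $\Gamma(z)\to A(z)\hookrightarrow D$.
\end{proof}

We next apply Section \ref{S:construction} to $X_{k,l}$, using the seminorm on $G$ which is $0$ on $V_l$ and $1$ elsewhere.

\begin{lemma}\label{L:gap}
There is a scale on $X_{k,l}$ such that, for $x$ and $y$ in one orbit, $p(\delta_y-\delta_x)<1$ implies $y\in V_kx$.
\end{lemma}

\begin{proof}
Let $W_j$ be the finite set of products of at most $2j$ elements of $\Delta_j$. For $z\in X_{k,l}$ and each $w\in W_j$, record $\chi_z(w)$ if $w\in\Gamma(z)$. Otherwise record the first member of $\mathcal{B}_l$ which separates $z$ from $wz$, and whether it contains $z$. These records define a countable partition $\mathcal{Q}_j$ into $V_l$-invariant Borel sets. For $Q\in\mathcal{Q}_j$ and $w\in W_j$,
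\begin{equation}\label{E:Q}
wQ\cap Q\neq\varnothing\ \Longrightarrow\ \text{$w\in\Gamma(z)$ for all $z\in Q$, and $\chi_z(w)$ is constant on $Q$.}
\end{equation}
Let $\mathcal{P}_j$ be the common refinement of the partitions $w^{-1}\mathcal{Q}_i$ with $i\leq j$ and $w\in W_i$.

Suppose that $p(\delta_y-\delta_x)<1$. Then $\delta_y-\delta_x$ is the boundary of a finite family of rectangles and of arrows with labels in $V_l$. For each $j$, this family has fewer than $j$ rectangles of level at most $j$. Choose $\gamma\in G$ with $\gamma y=x$, and call $(y,\gamma)$ the \emph{return arrow}. For $j\geq0$, let $\mathcal{L}_j$ consist of the return arrow and the sides of the rectangles of level at most $j$.

A \emph{$j$-matching} of a family of arrows is a permutation of the family such that the target of each arrow lies in the same $\mathcal{P}_j$-cell as the source of its successor. We assign weights in $D$ to the cycles of a $j$-matching of $\mathcal{L}_j$.

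First let $(z_1,g_1),\dots,(z_n,g_n)$ be a cycle without the return arrow. Put $z_{n+1}=z_1$, and call $w=g_n\cdots g_1$ the \emph{word} of the cycle, read from the base point $z_1$. For $m\leq i$, the points $g_i\cdots g_{m+1}g_mz_m$ and $g_i\cdots g_{m+1}z_{m+1}$ lie in the same $\mathcal{Q}_j$-cell. Consequently
\begin{equation}\label{E:shadow}
\text{$g_i\cdots g_1z_1$ and $z_{i+1}$ lie in the same cell of $\mathcal{Q}_j$, for all $i\leq n$.}
\end{equation}
By \eqref{E:Q} we have $w\in\Gamma(z_1)$, and we give the cycle the weight $\chi_{z_1}(w)$. This does not depend on the base point, since $\chi_{z_1}(w)=\chi_{g_1z_1}(g_1wg_1^{-1})=\chi_{z_2}(g_1wg_1^{-1})$.

The remaining cycle consists of the return arrow followed by some arrows $(z_1,g_1),\dots,(z_n,g_n)$, possibly none. We give it the base point $x$ and the word $w=g_n\cdots g_1$. As before, $g_i\cdots g_1x$ and $z_{i+1}$ lie in the same $\mathcal{Q}_j$-cell for $0\leq i\leq n$, where now $z_{n+1}=y$. The weight of this cycle is $\chi_x(\gamma w)$ if $\gamma w\in\Gamma(x)$, and is undefined otherwise. A matching is \emph{null} if all of its weights are defined and their sum is $0$.

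\begin{claim}
If one $j$-matching of $\mathcal{L}_j$ is null, then all of them are.
\end{claim}

\begin{proof}[Proof of Claim]
Any two $j$-matchings are connected by moves which exchange the successors of two arrows whose targets lie in the same cell $P\in\mathcal{P}_j$. Such a move, or its inverse, splices two cycles into one. At least one of the two cycles omits the return arrow. Let $u$ be its word, read from the place of the splice.

Write the word of the other cycle, read from its base point $z$, as $w=w_2w_1$, where $w_1$ is the part before the splice. By \eqref{E:shadow} or its analogue for the return cycle, $w_1z$ lies in the $\mathcal{Q}_j$-cell containing $P$. So by \eqref{E:Q}, $u\in\Gamma(w_1z)$, and the weight of the first cycle is
\[
\chi_{w_1z}(u)=\chi_z(w_1^{-1}uw_1).
\]
The spliced cycle has the word $w_2uw_1=w\cdot(w_1^{-1}uw_1)$. Since $\Gamma(z)$ is a group and $\chi_z$ is a homomorphism, the move affects neither whether the weights are defined nor their sum.
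\end{proof}

Let $j\geq 1$ be at least the level of every rectangle in the family. Each $V_l$-orbit then contains as many sources as targets of $\mathcal{L}_j$. So there is a $j$-matching in which each target lies in the same $V_l$-orbit as the next source. Its words satisfy $wz_1\in V_lz_1$, or $\gamma wx\in V_lx$ for the return cycle. This matching is therefore null.

Now suppose that $j\geq1$ and that $\mathcal{L}_j$ has a null $j$-matching. The two sides of a rectangle of level $j$ form a cycle with word $1$. Removing them preserves the balance of sources and targets in each $\mathcal{P}_j$-cell, so $\mathcal{L}_{j-1}$ has a $j$-matching. Together with these two-element cycles it forms a $j$-matching of $\mathcal{L}_j$, which is null by the claim. Hence our matching of $\mathcal{L}_{j-1}$ is null. If $j>1$, it is also a $(j-1)$-matching.

By downward induction, the matching which consists of the return arrow alone is null. That is, $\gamma\in\Gamma(x)$ and $\chi_x(\gamma)=0$. So $\gamma x\in V_kx$, and $y=\gamma^{-1}x\in V_kx$.
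\end{proof}

\begin{proposition}\label{P:flat}
If the action is flat, then $E$ is classifiable by cohomological invariants.
\end{proposition}

\begin{proof}
For $k\leq l$ let $L_{k,l}$ be the completion of $B[X_{k,l}]$ for the scale of Lemma \ref{L:gap}, and let $N=\prod_{k\leq l}L_{k,l}$. For $x\mathrel{E}y$ define $c(x,y)\in N$ as follows: its $(k,l)$ coordinate is $\delta_y-\delta_x$ if $x\in X_{k,l}$, and is $0$ otherwise. Then $c(x,y)+c(y,z)=c(x,z)$, and $c(x,gx)\to0$ as $g\to1$.

Following \cite{Allison}, consider the sets
\[
F(x)=\{(c(x,y),y):y\in Gx\}\subseteq N\times X .
\]
They are closed. Indeed, suppose that $y_i\in Gx$ and that $c(x,y_i)$ converges. For each $k$, the orbit of $x$ lies in some $X_{k,l}$. So by Lemma \ref{L:gap} we may pass to a subsequence with $y_{i+1}=v_iy_i$ and $v_i\in V_i$. The products $v_i\cdots v_0$ converge in $G$. Hence $y_i=u_iy$ for some $y\in Gx$ and some $u_i\to1$, and $(c(x,y_i),y_i)\to(c(x,y),y)$.

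The points $(c(x,gx),gx)$, for $g\in\Delta$, are dense in $F(x)$ and are Borel functions of $x$. So $F$ is a Borel map into the Effros space of closed subsets of $N\times X$. The group $N$ acts on that space in a Borel way by translating the first coordinate. If $x\mathrel{E}y$, then $F(x)=c(x,y)+F(y)$. Conversely, every translate of $F(x)$ projects onto $Gx$. Thus $E$ is classifiable by an abelian action, and Theorem \ref{T:abelian} applies.
\end{proof}

\subsection{Actions which are not flat}\label{SS:effective}
We use the following standard facts of effective descriptive set theory; see \cite{HKL,Gao}.
\begin{enumerate}
\item[(E1)] A $\Sigma^1_1$ set with a property that is $\Pi^1_1$ on $\Sigma^1_1$ has a $\Delta^1_1$ superset with that property.
\item[(E2)] Disjoint $\Sigma^1_1$ sets which are invariant under a $\Sigma^1_1$ equivalence relation are separated by an invariant $\Delta^1_1$ set.
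\item[(E3)] The union of all $\Delta^1_1$ sets with a property that is $\Pi^1_1$ in the codes is $\Pi^1_1$, uniformly in integer parameters.
\item[(E4)] There is a $\Sigma^1_1$ set $\Omega$ which meets every nonempty $\Sigma^1_1$ set, and on which the traces of the $\Sigma^1_1$ sets form a clopen basis for a Polish topology.
\end{enumerate}

\begin{proposition}\label{P:notflat}
If the action is not flat, then some invariant subset of $X$ has a finer Polish topology in which it is a curved Polish $G$-space.
\end{proposition}

\begin{proof}
We work relative to a real parameter in which $G$ and $X$ are recursively presented and the following are uniformly $\Delta^1_1$: the group operations, the action, an enumeration of $\Delta$, the subgroups $V_k$, and the sets $\{(g,z):gz\in V_kz\}$. Let $\mathcal{B}$ be the family of all $\Delta^1_1$ subsets of $X$.

Since the action is not flat, there is $k$ such that $Z=X\setminus\bigcup_{l\geq k}X_{k,l}$ is nonempty. This set is invariant. It is $\Sigma^1_1$ by (E3), as $a$ may be restricted to $\Delta$ in \eqref{E:flat}.

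Let $l\geq k$ and $a\in\Delta$. Suppose that a $\Sigma^1_1$ set $A$ is $(a,l)$-wandering or $(a,k)$-central. By (E1), $V_lA$ has a $\Delta^1_1$ superset $B'$ with the same property. Applying (E2) to $V_lA$ and $V_l(X\setminus B')$, we find a $V_l$-invariant $\Delta^1_1$ set between $A$ and $B'$. Therefore:
\begin{equation}\label{E:Z}
\begin{gathered}
\text{for all $y\in Z$ and $l\geq k$ there is $a\in\Delta$ such that}\\
\text{no $\Sigma^1_1$ set containing $y$ is $(a,l)$-wandering or $(a,k)$-central.}
\end{gathered}
\end{equation}

Let $Y=G\cdot(Z\cap\Omega)$, a nonempty invariant $\Sigma^1_1$ subset of $Z$. Call $A\subseteq Y$ \emph{basic} if it is $\Sigma^1_1$ and invariant under some $V_m$. Give $Y$ the topology which has these countably many sets as a basis. It refines the topology inherited from $X$, because the sets $V_mO$, with $O$ basic open in $X$, form a basis of $X$. Translates of basic sets are basic, and each basic set is invariant under an open subgroup. So the action on $Y$ is continuous.

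Give $Z\cap\Omega$ the Polish topology from (E4), and consider the surjection $\pi\colon G\times(Z\cap\Omega)\to Y$ defined by $\pi(g,z)=gz$. For $g\in\Delta$ and a $\Sigma^1_1$ set $S\subseteq Z\cap\Omega$, the set $\pi(gV_m\times S)=gV_mS$ is basic. So $\pi$ is open. If $A$ is basic and $V_m$-invariant, then the part of $\pi^{-1}(A)$ over the coset $gV_m$ is $gV_m\times(g^{-1}A\cap\Omega)$. So $\pi^{-1}(A)$ is clopen. It follows that $\pi$ is continuous and that basic sets are clopen. Hence $Y$ is separable and metrizable. As a continuous open image of a Polish space, it is Polish \cite[Theorem 8.19]{Kechris}.

It remains to show that $Y$ is curved. For basic $A$, $a\in\Delta$, and $l\geq k$, consider
\begin{align*}
A'&=\{y\in A: hy\notin A\text{ for all }h\in\Delta\cap aV_l\},\\
A''&=\{y\in A: agy\in V_kgay\text{ for all }g\in\Delta\text{ with }gy\in A\}.
\end{align*}
Both sets are closed in $Y$; for $A''$, note that $\{y:agy\in V_kgay\}$ is $\Delta^1_1$ and $V_k$-invariant. Since $A$ is invariant under an open subgroup, $\Delta$ may be replaced by $G$ in both definitions. So $A'$ is $(a,l)$-wandering and $A''$ is $(a,k)$-central.

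A generic $y\in Y$ lies on the boundary of none of these countably many closed sets. Fix such a point $y$ and any $l\geq k$, and let $a$ be given by \eqref{E:Z}. Let $A$ be a basic neighborhood of $y$. If $y$ belonged to $A'$ or $A''$, then that set would contain a basic neighborhood of $y$, contrary to \eqref{E:Z}. Hence there are $h\in aV_l$ and $g\in G$ with $hy,gy\in A$ and $agy\notin V_kgay$. Letting $A$ run through a neighborhood basis at $y$, we conclude that $y$ is $2^{-k}$-curved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dichotomy}]
At least one alternative holds by Propositions \ref{P:flat} and \ref{P:notflat}. A continuous equivariant injection is a Borel reduction, so by Theorem \ref{T:obstruction} they cannot both hold.
\end{proof}

The simplest case of the dichotomy gives the cohomological form of the results of Allison and Frisch--Shinko mentioned in the introduction.

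\begin{corollary}\label{C:countable}
Every countable Borel equivalence relation is classifiable by cohomological invariants.
\end{corollary}

\begin{proof}
By the Feldman--Moore theorem, it suffices to show that no action of a countable discrete group is curved. For small $\delta$, Definition \ref{D:curved} forces $h_i=a$, and so $ax=x$. A generic point which is fixed by $a$ has a neighborhood fixed pointwise by $a$. For such a point, $ag_ix=g_ix=g_iax$ for all large $i$.
\end{proof}

\section{Homotopy classification and an unoriented Borsuk--Eilenberg problem}\label{S:homotopy}

We now apply the dichotomy to spaces of maps. We first present homotopy as an orbit equivalence relation, and then exhibit curvature in an example.

\subsection{Homotopy as an orbit equivalence relation}
The next proposition is a Borel form of the classical description of the path components of the limit of a tower of fibrations \cite[\S IX.3]{BoK}. For phantom maps, compare \cite[Theorem 7.10]{BLP2}.

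\begin{proposition}\label{P:homotopy}
Let $X$ be a locally compact Polish space and let $P$ be a polyhedron. Homotopy on $\mathrm{Map}(X,P)$ is Borel bireducible with the orbit equivalence relation of a Polish $G$-space, where $G$ is a countable product of countable discrete groups.
\end{proposition}

\begin{proof}
Write $X$ as a union of compact sets $X_n\subseteq\mathrm{int}(X_{n+1})$, and let $M_n=\mathrm{Map}(X_n,P)$. Each $M_n$ is a separable metrizable absolute neighborhood retract \cite[\S I.3]{MS}. So it has countably many path components, and each of them is open and has a countable fundamental group and a universal cover. By Borsuk's homotopy extension theorem, the restriction maps $r\colon M_{n+1}\to M_n$ are Serre fibrations. Their inverse limit is $\mathrm{Map}(X,P)$.

Let $Q_n$ contain one point from each path component of $M_n$. Let $Y$ be the Polish space of sequences $(q_n,\gamma_n)$ in which $q_n\in Q_n$ and $\gamma_n$ is a homotopy class of paths from $q_n$ to $r(q_{n+1})$. The group $G=\prod_n\prod_{q\in Q_n}\pi_1(M_n,q)$ acts continuously on $Y$, fixing the $q_n$, by
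\[
\gamma_n\mapsto g_{n,q_n}\cdot\gamma_n\cdot r(g_{n+1,q_{n+1}})^{-1}.
\]

A \emph{marking} of a map $f\colon X\to P$ is a sequence of path classes $p_n$ from points $q_n\in Q_n$ to $f|_{X_n}$. It determines the point $(q_n,\,p_n\cdot r(p_{n+1})^{-1})$ of $Y$. As the marking of $f$ varies, this point runs over exactly one orbit.

Homotopic maps give the same orbit, since a homotopy transports markings. Conversely, suppose that markings $(p_n)$ and $(p'_n)$ of $f$ and $f'$ determine the same point. Then the classes $p_n^{-1}p_n'$ are compatible under $r$. By homotopy lifting they have strictly compatible representatives, and these form a homotopy from $f$ to $f'$. Borel sections of the universal covers provide a Borel choice of markings, and hence a Borel reduction $\mathrm{Map}(X,P)\to Y$.

For the other direction, let $(q_n,\gamma_n)\in Y$. Put $f_0=q_0$ and let $p_0$ be constant. Given $f_n$ and a path class $p_n$ from $q_n$ to $f_n$, lift a representative of $\gamma_n^{-1}p_n$ to a path starting at $q_{n+1}$. Let $p_{n+1}$ be its class and let $f_{n+1}$ be its endpoint. The $f_n$ assemble into a map $f$, and $(p_n)$ is a marking of $f$ which determines the given point. Each choice can be made to depend on only finitely many coordinates of that point. So we obtain a continuous reduction $Y\to\mathrm{Map}(X,P)$.
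\end{proof}

\begin{proof}[Proof of Theorem \ref{T:homotopy}]
The two conditions are necessary by Theorems \ref{T:abelian} and \ref{T:obstruction}. If they hold, then the action in Proposition \ref{P:homotopy} has a Borel orbit equivalence relation, and its group is non-archimedean and TSI. The second alternative of Theorem \ref{T:dichotomy} fails for it, so the first holds.
\end{proof}

\subsection{Cohomology classes up to sign}
Let $\Lambda$ be the subgroup of the rational vector space with basis $e_0,e_1,\dots$ generated by the elements $e_k$ and $3^{-j}(e_k-2e_{k+1})$, for $j,k\geq0$. A homomorphism $\Lambda\to\mathbb{Z}$ kills every $e_k-2e_{k+1}$. Its value at each $e_k$ is therefore divisible by all powers of $2$. Thus $\mathrm{Hom}(\Lambda,\mathbb{Z})=0$.

Put $Y=\mathrm{Hom}(\Lambda,\mathbb{Q}/\mathbb{Z})$ and $N=\mathrm{Hom}(\Lambda,\mathbb{Q})$, with discrete coefficient groups and the topology of pointwise convergence. The natural map $N\to Y$ is injective. Its image is dense, because finitely generated subgroups of $\Lambda$ are free and $\mathbb{Q}$ is divisible.

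The group $G=N\rtimes\{\pm1\}$ acts on $Y$ by $y\mapsto n\pm y$. It is non-archimedean and TSI, with open normal subgroups $V_l=\{n\in N:n(e_k)=0\text{ for }k<l\}$ for $l\geq1$. Its orbit equivalence relation is Borel.

\begin{lemma}\label{L:example}
The action of $G$ on $Y$ is curved.
\end{lemma}

\begin{proof}
Fix $y\in Y$ and $l\geq1$. Choose $a\in N$ with $a(e_k)=2^{l-k}$ for $k\leq l$. Since $2$ is invertible modulo $3^i$, there is $h_i\in a+V_{l+1}$ such that all the values $h_i(e_k)$ are integers and
\[
h_i(e_k)\equiv2h_i(e_{k+1})\pmod{3^i}\qquad\text{for all }k.
\]
Each generator of $\Lambda$ is sent to an integer by all but finitely many $h_i$. So $h_i\to0$ in $Y$, and $y+h_i\to y$.

Next choose $n_i\in N$ converging to $2y$ in $Y$, and let $g_i$ be the reflection $z\mapsto n_i-z$. Then $g_iy\to y$, while $ag_iy$ and $g_iay$ differ by $2a\notin V_1$. As $N$ acts freely, $ag_iy\notin V_1g_iay$. So every point is $\frac12$-curved.
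\end{proof}

\begin{theorem}\label{T:example}
There is a one-dimensional continuum $\Sigma\subseteq S^3$, with complement $U$, such that homotopy of maps $U\to S^2$ is classifiable by cohomological invariants but homotopy of maps $U\to\mathbb{R}P^2$ is not. More precisely, the relation on $\mathrm{Map}(U,S^2)$ of having homotopic projections to $\mathbb{R}P^2$ is Borel and is not classifiable by an abelian action.
\end{theorem}

\begin{proof}
Write $\Lambda$ as an increasing union of finitely generated free abelian groups. Realize the inclusions as the maps induced on first cohomology by an inverse sequence of finite wedges of circles. The inverse limit $\Sigma$ is a one-dimensional continuum with $\check{\mathrm{H}}^1(\Sigma;\mathbb{Z})\cong\Lambda$. It embeds in $S^3$ by the Menger--N\"obeling theorem. By Alexander duality, the polyhedron $U$ is connected, $\mathrm{H}_1(U)\cong\Lambda$, and $\mathrm{H}_q(U)=0$ for $q\geq2$.

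Hopf's theorem gives a bijection between the set $[U,S^2]$ of homotopy classes and $\mathrm{H}^2(U;\mathbb{Z})$. This bijection and its inverse have Borel lifts \cite[Theorem 7.16, Corollary 7.17, and Proposition 3.11]{BLP2}. The antipodal map of $S^2$ has degree $-1$. So by covering space theory, two maps $U\to S^2$ have homotopic projections if and only if their cohomology classes agree up to sign. This is a Borel relation.

By Lemma \ref{L:example} and Theorem \ref{T:obstruction}, it now suffices to find an injective homomorphism $Y/N\to\mathrm{H}^2(U;\mathbb{Z})$ with a Borel lift. Exhaust $U$ by compact polyhedra $U_n$, and let $\Lambda_n$ be the image of $\mathrm{H}_1(U_n)$ in $\Lambda$. The exact sequences
\[
0\to\mathrm{Hom}(\Lambda_n,\mathbb{Z})\to\mathrm{Hom}(\Lambda_n,\mathbb{Q})\to\mathrm{Hom}(\Lambda_n,\mathbb{Q}/\mathbb{Z})\to0
\]
give an injective connecting homomorphism $Y/N\to\lim^1\mathrm{Hom}(\Lambda_n,\mathbb{Z})$. It has a continuous lift, obtained by choosing set-theoretic sections of the surjections above.

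The kernel of $\mathrm{H}_1(U_n)\to\Lambda_n$ is finitely generated, so it dies at some later stage. Hence the natural map $\lim^1\mathrm{Hom}(\Lambda_n,\mathbb{Z})\to\lim^1\mathrm{H}^1(U_n;\mathbb{Z})$, which also has a continuous lift, is bijective. Finally, $\lim^1\mathrm{H}^1(U_n;\mathbb{Z})$ embeds in $\mathrm{H}^2(U;\mathbb{Z})$ with a Borel lift, by the definable Milnor sequence \cite[Proposition 7.14]{BLP2}.
\end{proof}

In particular, classifiability by cohomological invariants can be destroyed by passing to an equivalence relation each of whose classes contains at most two of the original classes.

\section{Conclusion}

Theorem \ref{T:abelian} holds for all abelian Polish groups, and Theorem \ref{T:obstruction} for all TSI groups. The dichotomy, on the other hand, is proved here only for non-archimedean TSI groups. That suffices for homotopy classification, but we do not claim that curvature is the only obstruction beyond this class.

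\begin{question}
Is there a dynamical condition which exactly obstructs classification by cohomological invariants for the Borel orbit equivalence relations of all TSI Polish groups?
\end{question}

The boundedness argument in Section \ref{S:abelian} gives no sharp control of the group that it produces.

\begin{question}
Suppose that $\alpha\geq3$, and that $E$ is potentially $\boldsymbol{\Pi}^0_\alpha$ and classifiable by an abelian action. Can $E$ be classified by a group $H/K$ in which $K$ is $\boldsymbol{\Pi}^0_\alpha$ in $H$?
\end{question}

Finally, curvature in Proposition \ref{P:homotopy} comes from commutators in the fundamental groups of the spaces $\mathrm{Map}(X_n,P)$. In Theorem \ref{T:example} these arise from the action of $\pi_1(\mathbb{R}P^2)$ on $\pi_2(\mathbb{R}P^2)$.

\begin{question}
For which polyhedra $P$ is homotopy on $\mathrm{Map}(X,P)$ classifiable by cohomological invariants whenever it is Borel?
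\end{question}

\end{document}
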